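\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\rmP}{\mathrm{P}}
\newcommand{\rmE}{\mathrm{E}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[DGFF subject to a hard wall / exact asymptotics]
{Gaussian Free Field on the Tree Subject to a Hard Wall:\\
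Exact Asymptotics and Log-Periodic Oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the probability that the minimum of the discrete Gaussian free field on the binary tree of depth $n$ exceeds its typical value by $u$. Fels, Hartung and Louidor found it up to a factor $\rme^{o(u)}$ for $u\le 2^{\sqrt n}$, in terms of a periodic function $\theta$ of $\log_2u$, and asked whether $\theta$ is constant. We find this probability up to a factor $1+O(1/u)$, with no restriction relating $u$ and $n$, and prove that $\theta$ is real analytic and not constant. We also expand the law of the centered minimum to order $1/n$. This leads to an expansion of the hard wall probability which is accurate up to a factor $1+o(1)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

\subsection{Setup, motivation and previous results}
Attach independent standard Gaussians to the edges of the rooted infinite binary tree, and let $h(x)$ be their sum along the path from the root to $x$. The field $h$ is the discrete Gaussian free field (DGFF) on the tree, pinned at the root. It is also a branching random walk (BRW). With $\bbL_n$ denoting the $2^n$ vertices at depth $n$, we are interested in the \emph{hard wall} event
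\[
\Omega_n^+:=\Big\{\min_{\bbL_n}h\ge0\Big\}.
\]

Such events model an interface lying above an impenetrable substrate. For the DGFF on $\mathbb Z^2$, Bolthausen, Deuschel and Giacomin~\cite{BDG} found the leading order of the logarithm of the probability, and Fels, Louidor and Wu~\cite{FLW} recently found the order of the next term. The tree is the standard hierarchical substitute for the planar model.

The problem is governed by the extremes of the field. Set
\[
c_0:=\sqrt{2\log2},\qquad \beta:=\frac{3}{2c_0},\qquad m_n:=c_0n-\beta\log n,\qquad m_0:=0,
\]
and
\[
\Omega_n(u):=\Big\{\min_{\bbL_n}h\ge -m_n+u\Big\},\qquad p_n(u):=\rmP\big(\Omega_n(u)\big),
\]
so that $\Omega_n^+=\Omega_n(m_n)$. By a theorem of A\"id\'ekon~\cite{Aid},
\begin{equation}\label{e:aid}
p_n(u)\underset{n\to\infty}\longrightarrow p(u),\qquad u\in\bbR,
\end{equation}
where $p$ is the continuous tail function of a real random variable.

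For large $u=O(n)$, Chen and He~\cite{CH} proved $-\log p_n(u)\sim u^2/2$, and Roy~\cite{Roy} computed $\log\rmP(\Omega_n^+)$ up to $O(n)$. The sharpest result we know of is due to Fels, Hartung and Louidor~\cite[Theorem~1.1]{FHL1}. It states that for a bounded $1$-periodic function $\theta$, as $u\to\infty$ with $u\le2^{\sqrt n}$,
\begin{equation}\label{e:FHL}
\begin{split}
-\log p_n(u)&=\tfrac12(u-c_0\log_2u)^2+\theta(\log_2u)\,u+o(u),\\
-\tfrac{\rmd}{\rmd u}\log p_n(u)&=u-c_0\log_2u+O(1).
\end{split}
\end{equation}
This gives $\log\rmP(\Omega_n^+)$ up to $o(n)$ and underlies the description of the conditioned field in~\cite{FHL1,FHL2}. In the remarks after their theorem, these authors leave open whether $\theta$ is constant. They also note that their proof extends to $u\le2^{n^{1-\epsilon}}$, and that~\eqref{e:FHL} should fail when $u$ is of order $2^n$.

Periodic amplitudes of this kind are familiar in hierarchical models and branching processes~\cite{DIL,FW,CG}, where the oscillations are often extremely small. A close relative of $\theta$ appears in the work of Hofstetter and Zeitouni~\cite{HZ} on the subcritical chaos of the balanced BRW, and is tentatively expected there to be constant.

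\subsection{Results}
Our first theorem describes $p_n(u)$, for all $n$ and all $u\ge1$, through a single function of one variable. Let
\[
\sigma_n^2:=1-2^{-n},\qquad A_n:=2\sigma_n^{-1}\prod_{j\ge1}\sigma_{n+j}^{2^{-j}}=2+O(2^{-n}).
\]

\begin{theorem}\label{t:1}
The limit
\[
f(s):=\lim_{n\to\infty}2^{-n}\Big(\log\rmE\exp\big(2^ns\min_{\bbL_n}h\big)-\tfrac12\sigma_n^2(2^ns)^2\Big)
\]
exists and is a finite convex function of $s>0$. Uniformly in $n\ge1$ and $u\ge1$,
\begin{equation}\label{e:t1}
-\log\rmP\big(\Omega_n(u)\big)=\max_{\lambda\ge1}\Big\{\lambda(u-m_n)-\tfrac12\sigma_n^2\lambda^2-2^nf(2^{-n}\lambda)\Big\}-\log A_n+O(1/u).
\end{equation}
Moreover, $-\frac{\rmd}{\rmd u}\log\rmP(\Omega_n(u))=\lambda_n(u)+O(1/u)$, where $\lambda_n(u)$ is the maximizer in~\eqref{e:t1}.
\end{theorem}

Next we expand~\eqref{e:t1} in the range $1\ll u\ll2^n$. This requires a finer centering. For real $t\ge1$ let
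\begin{equation}\label{e:mbar}
\bar m_t:=c_0t-\beta\log t+\frac{\alpha_1}{\sqrt t}+\alpha_2\frac{\log t}{t},\qquad
\alpha_1:=-\frac{3\sqrt{2\pi}}{c_0^2},\quad\alpha_2:=\frac{9(5-6\log2)}{4c_0^3}.
\end{equation}

\begin{theorem}\label{t:2}
There exist $1$-periodic functions $\theta$ and $\theta_1$, the first real analytic and the second continuous, for which the following holds. Set
\[
l:=\log_2u,\qquad\nu:=n-l,\qquad\bar u:=u-m_n+\bar m_\nu+\theta(l),\qquad\chi:=\frac{\theta'-c_0}{\log2}.
\]
Then, as $u\wedge\nu\to\infty$,
\begin{equation}\label{e:t2}
-\log\rmP\big(\Omega_n(u)\big)=\frac{\bar u^2}2+\chi(l)\Big(\theta(l)+\frac{\chi(l)}2-c_0l\Big)-\log2+\theta_1(l)\frac u\nu+o\Big(1+\frac u\nu\Big)
\end{equation}
and $-\frac{\rmd}{\rmd u}\log\rmP(\Omega_n(u))=\bar u+\chi(l)+o(1)$.
\end{theorem}

When $l=o(n)$ we have $\bar u=u-c_0l+\theta(l)+o(1)$, so $\theta$ is the function in~\eqref{e:FHL}. The next theorem therefore answers the question of~\cite{FHL1}.

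\begin{theorem}\label{t:3}
The function $\theta$ is not constant.
\end{theorem}

Taking $u=m_n$ in Theorem~\ref{t:2} gives the hard wall probability.

\begin{corollary}\label{c:4}
With $l:=\log_2m_n$, as $n\to\infty$,
\[
\rmP(\Omega_n^+)=\big(2+o(1)\big)\exp\Big\{-\tfrac12\big(\bar m_{n-l}+\theta(l)\big)^2-\chi(l)\big(\theta(l)+\tfrac12\chi(l)-c_0l\big)-c_0\theta_1(l)\Big\}.
\]
In particular,
\[
-\log\rmP(\Omega_n^+)=\tfrac12(m_n-c_0l)^2+\theta(l)\,m_n-\frac{3\sqrt{2\pi}}{c_0}\sqrt n+O(\log n),
\]
and the coefficient $\theta(l)$ has no limit as $n\to\infty$.
\end{corollary}

Shifting the law of the minimum by $\epsilon$ changes $\log\rmP(\Omega_n^+)$ by about $\epsilon m_n$. The corollary thus needs the following refinement of~\eqref{e:aid}.

\begin{theorem}\label{t:5}
The functions
\[
\pi_n(u):=n\Big(\rmP\big(\min_{\bbL_n}h\ge-\bar m_n+u\big)-p(u)\Big)
\]
converge pointwise as $n\to\infty$. For some $C,c\in(0,\infty)$ they satisfy $|\pi_n(u)|\le C\rme^{-c(u^+)^2}$ for all $n\ge1$ and $u\in\bbR$.
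\end{theorem}

\subsubsection{Remarks on the theorems}
\begin{enumerate}
\item By Theorem~\ref{t:2}, the first formula in~\eqref{e:FHL} holds whenever $\log u=o(n)$. If $l/n$ stays away from zero and $\nu\to\infty$, it fails, because of an additional term $\beta u\log(n/\nu)$. The range $u\gtrsim2^n$ is covered by Theorem~\ref{t:1}. There one may use $f(s)=-\log s+\mathrm{const}+O(1/s)$ for $s\ge1$, which is~\eqref{e:fe} with $n=0$.
\item Letting $n\to\infty$ in~\eqref{e:t2} gives $-\log p(u)=\frac12(u-c_0l)^2+\theta(l)u+O(\log u)$. Hence the oscillations are present in the tail of the limit law itself.
\item Theorem~\ref{t:5} is the discrete time counterpart of known results for the Fisher--KPP equation. For that equation the $t^{-1/2}$ term was predicted by Ebert and van Saarloos~\cite{EvS} and proved by Nolen, Roquejoffre and Ryzhik~\cite{NRR}. The $t^{-1}\log t$ term was predicted by Berestycki, Brunet and Derrida~\cite{BBD} and proved by Graham~\cite{Gra}, together with the correction of order $1/t$. Our $\alpha_1,\alpha_2$ agree with their constants after rescaling.
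\item The functions $f,\theta,\theta_1$ are defined by limits, and we have no closed form for them. The proof of Theorem~\ref{t:3} gives no lower bound on the size of the oscillations.
\end{enumerate}

\subsection{Proof overview}
\subsubsection{The free energy}
As in~\cite{Roy}, we remove from the minimum an independent Gaussian, the average of $h$ over $\bbL_n$. The log-Laplace transform $\Psi_n$ of the tail function of what remains satisfies $\Psi_{n+1}(2\lambda)=2\Psi_n(\lambda)+\mathrm{const}+O(\Psi_n''(\lambda))$. An inequality of GHS type shows that $\Psi_n''$ is monotone, from which we get $\Psi''_n(\lambda)\le C/\lambda$. This produces a free energy, in the spirit of~\cite[Proposition~5.1]{FHL1} but with an error that tends to zero. An exponential tilt then gives Theorem~\ref{t:1}. Running the recursion for complex $\lambda$ shows that the free energy is analytic, both in $\lambda$ and in the initial condition.

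\subsubsection{Oscillations}
The function $q=\sqrt p$ is entire and solves a backward heat equation. Near infinity this equation is a contraction, and it has two non-oscillating solutions $q_+$ and $q_-$, defined in regions somewhat wider than a right and a left half-plane. If $\theta$ were constant, $q$ would equal $q_+$. But $q_+-q_-$ has Gaussian decay along the positive imaginary axis, while $q-q_-$ tends to $1$ along the negative real axis. Carlson's theorem forbids this.

\subsubsection{The law of the minimum}
For Theorem~\ref{t:5} we follow the strategy of~\cite{NRR,Gra}. We match the travelling wave with a solution of the heat equation, and tune two parameters to remove the two slowest modes of the error. In our setting the heat solution is an explicit Fourier integral, and the error is controlled by a random walk which is killed behind the front.

\subsubsection*{Paper outline}
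Sections~\ref{s:2} and~\ref{s:3} collect preliminaries. Section~\ref{s:4} proves Theorem~\ref{t:1} and constructs $\theta$, and Section~\ref{s:5} proves Theorem~\ref{t:3}. Section~\ref{s:6} treats the killed random walk, which is used in Section~\ref{s:7} to prove Theorem~\ref{t:5}. Theorem~\ref{t:2} and Corollary~\ref{c:4} are derived in Section~\ref{s:8}.

\section{General preliminaries}\label{s:2}
We write $\cN$ for a standard Gaussian, $\gamma_s$ for the centered Gaussian density of variance $s$ (with $\gamma_0=\delta_0$), and $\gamma:=\gamma_1$. Constants $C,c\in(0,\infty)$ may change from line to line.

\subsection{A skewness inequality}
The following is a one-site inequality of GHS type, compare~\cite{EMN}. The proof is a classical sign change argument, compare~\cite{vZ}.

\begin{lemma}\label{l:skew}
Let $a\in(-\infty,\infty]$ and let $\rme^{-W}$ be a probability density with a finite third moment. Suppose that $W$ is smooth with $W'''\ge0$ on $(-\infty,a)$, and that $W=\infty$ on $[a,\infty)$. Then the third central moment of $\rme^{-W}$ is non-positive.
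\end{lemma}
\begin{proof}
Let $\mu$ be the mean. The function $y\mapsto W(\mu+y)-W(\mu-y)$ is convex on $[0,\infty)$ and vanishes at $0$. Hence $g(y):=\rme^{-W(\mu+y)}-\rme^{-W(\mu-y)}$ is non-negative before some $y_0\in[0,\infty]$ and non-positive after it. Also $\int_0^\infty yg(y)\rmd y=0$. If $y_0=\infty$ then $g=0$ a.e. Otherwise $\int_0^\infty y^3g(y)\rmd y=\int_0^\infty y(y^2-y_0^2)g(y)\rmd y\le0$.
\end{proof}

\subsection{A uniqueness theorem}
Carlson's theorem~\cite[\S5.8]{Tit} concerns a function which is holomorphic in a half-plane, continuous up to the boundary and $O(\rme^{C|z|})$. If such a function is $O(\rme^{-c|z|})$ on the boundary line, then it vanishes identically.

\begin{lemma}\label{l:carl}
Let $g$ be holomorphic near $\{\lambda:\ \alpha\le\arg\lambda\le\alpha+\pi/2,\ |\lambda|\ge a\}$ and $O(\rme^{C|\lambda|^2})$ on this set. Suppose that $g=O(\rme^{-c|\lambda|^2})$ on the ray $\arg\lambda=\alpha$, and that $\log^+|g|=o(|\lambda|^2)$ on the ray $\arg\lambda=\alpha+\pi/2$. Then $g\equiv0$.
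\end{lemma}
\begin{proof}
In the variable $z=\rme^{-2i\alpha}\lambda^2$, the function $g\rme^{cz/2}$ has exponential type on $\{\Im z\ge0,\ |z|\ge a^2\}$ and decays exponentially in both real directions. The map $z\mapsto z+a^4/z$ takes this set onto the closed upper half-plane and is conformal in the interior, so Carlson's theorem applies.
\end{proof}

\section{Branching random walk preliminaries}\label{s:3}
Let $F_n(t):=\rmP(\min_{\bbL_n}h\ge t)$, so that $p_n=F_n(\cdot-m_n)$. Conditioning on the first generation, and then using~\eqref{e:aid}, we get
\begin{equation}\label{e:rec}
F_0=\1_{(-\infty,0]},\qquad F_{n+1}=(\gamma*F_n)^2,\qquad p(u)=\big((\gamma*p)(u-c_0)\big)^2.
\end{equation}

\subsection{Removing the empirical mean}
Define $G_0:=F_0$ and
\begin{equation}\label{e:G}
G_{n+1}(t):=\int G_n(t+s)G_n(t-s)\gamma_{\sigma_{n+1}^2}(s)\,\rmd s .
\end{equation}
The half-sum and half-difference of two independent Gaussians of variance $1+\sigma_n^2=2\sigma_{n+1}^2$ are independent, each of variance $\sigma_{n+1}^2$. So by induction
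\begin{equation}\label{e:FG}
F_n=\gamma_{\sigma_n^2}*G_n .
\end{equation}
This is the decomposition used in~\cite{Roy}: $G_n$ is the tail function of the minimum of $h$ over $\bbL_n$ minus its average.

Each $G_n$ is non-increasing, takes values in $[0,1]$ and vanishes on $(0,\infty)$. Marginals of log-concave functions are log-concave~\cite{Pre}. Hence $G_n$ and $F_n$ are log-concave, and~\eqref{e:G} gives $G_{n+1}\le G_n^2$. For $\lambda>0$ set
\[
\Psi_n(\lambda):=\log\int\rme^{\lambda t}G_n(t)\,\rmd t=\log\int\rme^{\lambda t}F_n(t)\,\rmd t-\tfrac12\sigma_n^2\lambda^2 .
\]

\begin{lemma}\label{l:apriori}
Uniformly in $n\ge0$,
\begin{align}
|\Psi_n(\lambda)+m_n\lambda|&\le C\lambda\log(2+\lambda),&&\lambda\ge1/3,\label{e:ap1}\\
p_n(u)\vee p(u)&\le C\rme^{-u^2/2+Cu\log(2+u)},&&u\ge0.\label{e:ap2}
\end{align}
Moreover, $p=\gamma*G$ for a non-increasing $G\ge0$ with $G(-\infty)=1$, and $|p'(u)|\le C\rme^{-c(u^+)^2}$.
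\end{lemma}
\begin{proof}
By~\eqref{e:FG}, $F_n\ge G_n/2$ and $1-F_n\ge(1-G_n)/2$. So~\eqref{e:aid} provides $t_0>0$ with
\[
G_n(-m_n-t_0)\ge\tfrac12\ge G_n(-m_n+t_0)\qquad\text{for all }n.
\]
For $0\le k\le n$ we have $m_n-m_{n-k}\le c_0k$, and therefore
\[
G_n(-m_n+t_0+c_0k)\le G_{n-k}(-m_{n-k}+t_0)^{2^k}\le2^{-2^k}.
\]
For $k>n$ the left side is zero. Integrating these bounds gives~\eqref{e:ap1}. The inequality $p_n(u)\le\lambda\rme^{-\lambda u}\int\rme^{\lambda t}p_n(t)\rmd t$ with $\lambda=u\vee1$ gives~\eqref{e:ap2}. Finally, let $G$ be a subsequential limit of the monotone functions $G_n(\cdot-m_n)$. Then $p=\gamma*G$, and $G$ decays doubly exponentially, which gives the bound on $p'=\gamma'*G$.
\end{proof}

\begin{lemma}\label{l:ghs}
For all $n\ge0$, the function $\Psi_n''$ is non-increasing on $(0,\infty)$.
\end{lemma}
\begin{proof}
We have $-\frac12\log F_{n+1}(t)=t^2/2-\log\int\rme^{ts}\gamma(s)F_n(s)\rmd s$. The third derivative of this function is minus the third central moment of the density proportional to $\rme^{ts}\gamma(s)F_n(s)$. By Lemma~\ref{l:skew} and induction, $(-\log F_n)'''\ge0$ for all $n\ge1$. Since $\Psi_n'''(\lambda)$ is the third central moment of the density proportional to $\rme^{\lambda t}F_n(t)$, the same lemma gives $\Psi_n'''\le0$.
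\end{proof}

\subsection{The left tail and the travelling wave}
We use the following bounds of Bramson, Ding and Zeitouni~\cite{BDZ}, in the form stated in~\cite[Lemma~3.4]{FHL1}. For all $n\ge1$,
\begin{equation}\label{e:BDZ}
\begin{aligned}
1-p_n(-y)&\le C(1+y)\rme^{-c_0y},&&y\ge0,\\
1-p_n(-y)&\ge c(1+y)\rme^{-c_0y},&&0\le y\le\sqrt n.
\end{aligned}
\end{equation}
Define
\begin{gather*}
v_n(x):=\rme^{c_0x}\big(1-F_n(-x-c_0n)\big),\\
\cT v(x):=(\gamma*v)(x)-\tfrac14\rme^{-c_0x}(\gamma*v)(x)^2,\qquad S_bv(x):=\rme^{c_0b}v(x-b).
\end{gather*}
Since $\gamma(z+c_0)=\frac12\rme^{-c_0z}\gamma(z)$, recursion~\eqref{e:rec} reads $v_{n+1}=\cT v_n$. The map $\cT$ commutes with every $S_b$.

\begin{lemma}\label{l:wave}
There are $y_*\in\bbR$ and $C_0>0$ such that $\phi(y):=\rme^{c_0y}(1-p(-y-y_*))$ satisfies $\cT\phi=\phi$, and $\tilde\phi(y):=\phi(y)-C_0y$ satisfies $|\tilde\phi(y)|+|\tilde\phi'(y)|\le C\rme^{-y}$ for $y\ge-1$.
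\end{lemma}
\begin{proof}
By~\eqref{e:rec}, $\cT\phi=\phi$ for any $y_*$. Take first $y_*=0$ and write $\phi=\gamma*\phi-g$ with $g:=\frac14\rme^{-c_0y}(\gamma*\phi)^2>0$. We have $\phi(y)\le\rme^{c_0y}$, and $\phi(y)\le C(1+y^+)$ by~\eqref{e:BDZ}. Hence $g+|g'|\le C(1+y^2)\rme^{-c_0|y|}$.

Thus $\hat g(r):=\int\rme^{-ry}g(y)\rmd y$ is holomorphic for $|\Re r|<c_0$, and we recall that $c_0>1$. Taking Laplace transforms in $\phi=\gamma*\phi-g$ and inverting,
\[
(\gamma*\phi)(y)=\frac1{2\pi i}\int_{1+i\bbR}\frac{\hat g(r)\rme^{r^2/2}}{\rme^{r^2/2}-1}\,\rme^{ry}\,\rmd r .
\]
The integrand has Gaussian decay in $\Im r$, and its only pole in $|\Re r|\le1$ is at $0$. Moving the contour to $\Re r=-1$ gives $2\hat g(0)y+2\hat g'(0)$, plus a remainder which is $O(\rme^{-y})$ together with its derivative. Since $\hat g(0)>0$, a suitable $y_*$ removes the constant term.
\end{proof}

\section{Sharp control of the right tail of the minimum}\label{s:4}

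\subsection{Existence of a free energy}
Let $b_n:=\sum_{j\ge1}2^{-j}\log(2\sqrt{2\pi}\sigma_{n+j})$, so that $A_n=\rme^{b_n}/(\sqrt{2\pi}\sigma_n)$. We write $T=T_{n,\lambda}$ for a random variable with density proportional to $\rme^{\lambda t}G_n(t)$. Its mean is $\Psi_n'(\lambda)$ and its variance is $\Psi_n''(\lambda)$.

\begin{proposition}\label{p:fe}
The limit $f$ in Theorem~\ref{t:1} exists, and is finite and convex. With $f_n(\lambda):=2^nf(2^{-n}\lambda)$, for all $n\ge0$ and $\lambda\ge1$,
\begin{equation}\label{e:fe}
0\le\Psi_n''(\lambda)\le C/\lambda,\qquad 0\le\Psi_n(\lambda)-b_n-f_n(\lambda)\le C/\lambda .
\end{equation}
\end{proposition}
\begin{proof}
Integrate~\eqref{e:G} against $\rme^{2\lambda t}$ and take $t\pm s$ as new variables. As $b_{n+1}=2b_n-\log(2\sqrt{2\pi}\sigma_{n+1})$, this gives
\begin{equation}\label{e:dbl}
\Psi_{n+1}(2\lambda)-b_{n+1}=2\big(\Psi_n(\lambda)-b_n\big)-\epsilon_n(\lambda),
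\end{equation}
where $\epsilon_n(\lambda):=-\log\rmE\exp\big(-(T-T')^2/(8\sigma_{n+1}^2)\big)$ and $T'$ is an independent copy of $T$. By Jensen's inequality, $0\le\epsilon_n\le\Psi_n''$.

Let $\delta_n(\lambda):=\Psi_n(3\lambda)-2\Psi_n(2\lambda)+\Psi_n(\lambda)$. By Lemma~\ref{l:ghs},
\[
\lambda^2\Psi_n''(3\lambda)\le\delta_n(\lambda).
\]
By~\eqref{e:ap1}, $\delta_n\le C$ on $[1/3,2]$. Hence $\Psi_n''(1)\le C$, and so $\epsilon_n\le C$ on $[1,\infty)$. Now~\eqref{e:dbl} yields $\delta_{n+1}(2\lambda)\le2\delta_n(\lambda)+C$ for $\lambda\ge1$. Iterate this backwards $n\wedge\lfloor\log_2\lambda\rfloor$ times. Since $\delta_0\equiv\log(4/3)$, we get $\delta_n(\lambda)\le C\lambda$ for $\lambda\ge1$, which proves the first bound in~\eqref{e:fe}.

By~\eqref{e:dbl}, the sequence $2^{-n}(\Psi_n(2^ns)-b_n)$ has summable increments $-2^{-n-1}\epsilon_n(2^ns)$. Its limit is convex in $s$. It equals $f(s)$, because $\rmE\exp(\lambda\min_{\bbL_n}h)=\lambda\int\rme^{\lambda t}F_n(t)\rmd t$. Finally,
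\[
\Psi_n(\lambda)-b_n-f_n(\lambda)=\sum_{j\ge0}2^{-j-1}\epsilon_{n+j}(2^j\lambda)\in[0,C/\lambda].\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{t:1}}
\begin{proof}[Proof of Theorem~\ref{t:1}]
For $u$ in a bounded set, all terms in both statements are bounded uniformly in $n$. This follows from~\eqref{e:ap1},~\eqref{e:fe}, the bound $p_n(u)\ge\frac12\rmP(\sigma_n\cN\ge u+t_0)$ and the convexity of $-\log p_n$. We may therefore take $u$ large.

Let $t:=u-m_n$ and $\Phi(\lambda):=\lambda t-\frac12\sigma_n^2\lambda^2-\Psi_n(\lambda)$. By~\eqref{e:ap1} and convexity, $\Psi_n'(\lambda)+m_n=O(\log(2+\lambda))$ for $\lambda\ge1$. So $\Phi$ is maximal at a point
\begin{equation}\label{e:lam}
\lambda_*=\sigma_n^{-2}u+O(\log u).
\end{equation}
Completing the square in~\eqref{e:FG} gives, for every $\lambda>0$,
\[
F_n(t)=\rme^{-\Phi(\lambda)}\,\rmE\gamma_{\sigma_n^2}(t-\sigma_n^2\lambda-T).
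\]
At $\lambda=\lambda_*$ the variable $Z:=t-\sigma_n^2\lambda-T$ has mean zero and variance $O(1/u)$. Hence
\[
-\log F_n(t)=\Phi(\lambda_*)+\log(\sqrt{2\pi}\sigma_n)+O(1/u).
\]
Differentiate the same identity in $t$ with $\lambda$ held fixed. Since $|z\rme^{-z^2/(2\sigma_n^2)}-z|\le Cz^2$,
\[
-(\log F_n)'(t)=\lambda_*+\sigma_n^{-2}\frac{\rmE[Z\gamma_{\sigma_n^2}(Z)]}{\rmE\gamma_{\sigma_n^2}(Z)}=\lambda_*+O(1/u).
\]

It remains to replace $\Psi_n$ by $f_n$. The one-sided derivatives of the convex function $f_n$ at $\lambda_*$ lie between its increments over $[\lambda_*-1,\lambda_*]$ and over $[\lambda_*,\lambda_*+1]$. By~\eqref{e:fe} these increments are $\Psi_n'(\lambda_*)+O(1/u)$. So the function maximized in~\eqref{e:t1} has, at $\lambda_*$, one-sided derivatives $O(1/u)$ and value $\Phi(\lambda_*)+b_n+O(1/u)$. It is uniformly strongly concave. Therefore $\lambda_n(u)=\lambda_*+O(1/u)$, and the maximum is $\Phi(\lambda_*)+b_n+O(1/u)$.
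\end{proof}

\subsection{Analyticity of the free energy}\label{s:4.3}
For $\Re\lambda>0$ define
\[
\cK F(\lambda):=\frac{\rme^{-\lambda^2/2}}{2\sqrt{2\pi}}\int\rme^{\lambda t}F(t)\,\rmd t,\qquad K_n:=\cK F_n,\qquad K:=\cK p .
\]
With $Y:=\cN/2$, let $\cR$ act on holomorphic functions by
\[
\cR N(2z):=\rmE\big[N(z+iY)N(z-iY)\big].
\]
Parseval's identity turns~\eqref{e:rec} into
\begin{equation}\label{e:R}
K_{n+1}=\cR K_n,\qquad K(\lambda)=\rme^{c_0\lambda}\,\cR K(\lambda).
\end{equation}
Note also that $\cR$ maps $z\mapsto\rme^{a+bz}N(\lambda+z)$ to $z\mapsto\rme^{2a+bz}\,\cR N(2\lambda+z)$.

\begin{lemma}\label{l:an}
There is an absolute constant $R>1$ with the following property. Let $N$ be holomorphic in the strip $|\Re z|<R$, with
\[
\|N\|_*:=\sup_{|\Re z|<R}|N(z)|\rme^{-(\Im z)^2/2}\le2,\qquad\sup_{|z|<R}|N(z)-1|\le\tfrac12 .
\]
Then there is a holomorphic function $g[N]$ on the unit disc, with $|g[N]|\le1$, such that
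\[
\cR^jN(2^jz)=\exp\big(2^jg[N](z)+O(2^{-j/2})\big),\qquad|z|<1,\ j\ge0,
\]
with an absolute implied constant. If $N$ is real on the real axis, so is $g[N]$. If $N$ depends holomorphically on a parameter, so does $g[N]$.
\end{lemma}
\begin{proof}
Let $N_j:=\cR^jN$. Since $\rmE\rme^{Y^2}=\sqrt2$, induction shows that for $|\Re z|<2^jR$,
\begin{equation}\label{e:crude}
\sqrt2\,|N_j(z)|\le3^{2^j}\exp\big(2^{-j-1}(\Im z)^2\big).
\end{equation}
For a large constant $r$ put $R_j:=r\prod_{k\ge j}(1+4\cdot2^{-k/4})$ and $R:=R_0$. We construct holomorphic functions $g_j$ on $\{|z|<R_j\}$ with $|g_j|\le1$ and $N_j(2^jz)=\rme^{2^jg_j(z)}$. We start from the principal logarithm $g_0:=\log N$, for which $|g_0|\le\log2$.

Given $g_j$, consider for $|z|<R_{j+1}$
\[
\Theta_j(z):=\rme^{-2^{j+1}g_j(z)}N_{j+1}(2^{j+1}z)=\rmE\big[\rme^{-2^{j+1}g_j(z)}N_j(2^jz+iY)N_j(2^jz-iY)\big].
\]
Let $y_j:=2R_{j+1}2^{3j/4}$. If $|Y|\le y_j$, the points $z\pm i2^{-j}Y$ lie in $\{|z|<R_j\}$ at distance at least $2r2^{-j/4}$ from its boundary. By Cauchy's estimate for $g_j''$, the integrand is then the exponential of a quantity of modulus at most $r^{-2}2^{-j/2}Y^2$. By~\eqref{e:crude}, the event $|Y|>y_j$ contributes at most
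\[
\exp\big(5\cdot2^j+2^jR_{j+1}^2\big)\,\rmE\big[\rme^{Y^2};|Y|>y_j\big]\le C\exp\big(5\cdot2^j+2^jR_{j+1}^2-y_j^2\big)\le C\rme^{-r^22^j}.
\]
Thus $\Theta_j=1+O(r^{-2}2^{-j/2})$, and we set $g_{j+1}:=g_j+2^{-j-1}\log\Theta_j$. For $r$ large, $|g_{j+1}|\le\log2+Cr^{-2}\le1$, which closes the induction.

The uniform limit $g[N]:=\lim_jg_j$ satisfies $g_j=g[N]+O(2^{-3j/2})$. The last two assertions hold for each $g_j$ and pass to the limit.
\end{proof}

We apply the lemma to
\[
N_\lambda(z):=\frac{K(\lambda+z)}{K(\lambda)}\,\rme^{-z(\log K)'(\lambda)},\qquad\lambda>0 .
\]
By Lemma~\ref{l:apriori}, $2\sqrt{2\pi}K(\lambda)=\int\rme^{\lambda t}G(t)\rmd t$, so $|N_\lambda(z)|\le N_\lambda(\Re z)$. By~\eqref{e:aid} and~\eqref{e:ap2}, $(\log K)''=\lim_n\Psi_n''$. So~\eqref{e:fe} gives $1\le N_\lambda(x)\le\rme^{Cx^2/\lambda}$ for real $|x|\le\lambda/2$ and $\lambda\ge2$. By Vitali's theorem, $N_\lambda\to1$ locally uniformly as $\lambda\to\infty$. We can therefore fix $\lambda_0>R+1$ such that
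\begin{equation}\label{e:room}
\|N_\lambda\|_*\le\tfrac32,\qquad\sup_{|z|<R}|N_\lambda(z)-1|\le\tfrac14\qquad\text{for all }\lambda\ge\lambda_0 .
\end{equation}

\begin{proposition}\label{p:theta}
There are a real analytic $1$-periodic function $\theta$ and $\delta\in(0,1)$ such that, with $\Lambda(\lambda):=\lambda\big(c_0\log_2\lambda-\theta(\log_2\lambda)\big)$,
\begin{equation}\label{e:Ksec}
K(\lambda)=\rme^{\Lambda(\lambda)+o(1)}\qquad\text{as }\lambda\to\infty\text{ in }|\arg\lambda|\le\delta .
\end{equation}
Moreover, $\Lambda(\lambda)=\log K(\lambda)+g[N_\lambda](0)$ for real $\lambda\ge\lambda_0$.
\end{proposition}
\begin{proof}
By~\eqref{e:R} and Lemma~\ref{l:an}, for $\lambda\ge\lambda_0$ and $|z|<1$,
\begin{equation}\label{e:Kj}
K\big(2^j(\lambda+z)\big)=\exp\Big(2^j\big[jc_0(\lambda+z)+\log K(\lambda)+z(\log K)'(\lambda)+g[N_\lambda](z)\big]+O(2^{-j/2})\Big).
\end{equation}
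Hence $\Lambda(x):=\lim_j\big(2^{-j}\log K(2^jx)-jc_0x\big)$ exists and is real analytic for $x\ge\lambda_0$, with the stated value. By its definition $\Lambda(2x)=2\Lambda(x)+2c_0x$. So $\theta(\log_2x):=c_0\log_2x-\Lambda(x)/x$ defines a $1$-periodic real analytic function, which extends holomorphically to a strip. Every large point of a narrow sector has the form $2^j(\lambda+z)$ with $\lambda\in[\lambda_0,2\lambda_0]$ and $z$ small. Thus~\eqref{e:Kj} gives~\eqref{e:Ksec}.
\end{proof}

From here on $\theta$ denotes the function just constructed. Theorem~\ref{t:2} will be proved with this $\theta$.

\section{Non-constancy of the periodic function}\label{s:5}
In this section we prove Theorem~\ref{t:3}. We assume throughout that $\theta$ equals a constant $\theta_0$, and derive a contradiction.

\subsection{A backward equation}
Let $q:=(\gamma_2*G)(\cdot-c_0)$, so that $p=q^2$ by~\eqref{e:rec}. The functions $p$ and $q$ are entire. For real $x,y$,
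\begin{equation}\label{e:q}
|q(x+iy)|\le\rme^{y^2/4}q(x)\le\rme^{y^2/4},\qquad\lim_{x\to-\infty}q(x+iy)=1 .
\end{equation}
Since $\rmE\gamma_2(z+i\cN)=\gamma(z)$, for all complex $u$ we have
\begin{equation}\label{e:back}
q(u)^2=\rmE q(u+c_0+i\cN)=\frac1{i\sqrt{2\pi}}\int_{u+c_0+i\bbR}q(v)\,\rme^{(v-u-c_0)^2/2}\,\rmd v .
\end{equation}

Put $\kappa:=c_0/\log2$, so that $\Lambda(\lambda)=\kappa\lambda\log\lambda-\theta_0\lambda$. On the Riemann surface of the logarithm define
\[
u(\lambda):=\lambda+\Lambda'(\lambda)=\lambda+\kappa\log\lambda+\kappa-\theta_0,\qquad
\rho(\lambda):=2^{-1/2}\,\rme^{\lambda^2/4+\kappa\lambda/2}\,q\big(u(\lambda)\big).
\]
By~\eqref{e:q} and~\eqref{e:ap2},
\begin{equation}\label{e:rhogr}
\log|\rho(\lambda)|\le C|\lambda|\log(2+|\lambda|),\qquad\Re\lambda\ge1 .
\end{equation}

Take $u=u(\lambda)$ with $\Re\lambda\ge1$ in~\eqref{e:back}, and move the contour to $\{u(z):z\in2\lambda+i\bbR\}$. This is allowed by~\eqref{e:q}, since the real part grows only logarithmically along the new curve. With $L:=\log z-\log(2\lambda)$ we have $u(z)-u(\lambda)-c_0=z-\lambda+\kappa L$. Expanding the square gives
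\begin{equation}\label{e:I}
\rho(\lambda)^2=\cI\rho(\lambda):=\frac1{2i\sqrt\pi}\int_\Gamma\rho(z)\,\rme^{(z-2\lambda)^2/4}J(\lambda,z)\,\rmd z,
\end{equation}
where $\Gamma=2\lambda+i\bbR$ and
\[
J(\lambda,z):=\Big(1+\frac\kappa z\Big)\exp\Big(\kappa(z-\lambda)L-\frac\kappa2(z-2\lambda)+\frac{\kappa^2}2L^2\Big).
\]

For $|\lambda|,|z|\ge1$ and $|\Im L|\le2\pi$ we have the crude bound
\begin{equation}\label{e:J1}
\log|J(\lambda,z)|\le C(|\lambda|+|z|)\log(|\lambda|+|z|).
\end{equation}
Write $w:=z-2\lambda$, and suppose that $L$ is the principal logarithm of $1+w/(2\lambda)$. For $|w|\le|\lambda|$ and $|\lambda|$ large, Taylor expansion gives $J=\exp O\big((1+|w|^2)/|\lambda|\big)$. Combined with~\eqref{e:J1}, this shows that for every $\epsilon>0$,
\begin{equation}\label{e:J2}
\begin{gathered}
|J(\lambda,z)|\le2\rme^{\epsilon|w|^2}\quad\text{for all }|z|\ge1,\text{ once }|\lambda|\text{ is large},\\
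J(\lambda,z)\to1\quad\text{as }\lambda\to\infty,\text{ uniformly for bounded }w .
\end{gathered}
\end{equation}

\subsection{Proof of Theorem~\ref{t:3}}
For $A\ge1$ let
\[
H_\alpha:=\{\lambda:\Re(\rme^{-i\alpha}\lambda)>A\},\qquad D_+:=\bigcup_{|\alpha|\le\pi/8}H_\alpha,\qquad D_-:=-D_+ .
\]
Each of $D_\pm$ is simply connected, omits the unit disc, and contains $\{\lambda:\pm\Re\lambda\ge0,\ |\lambda|\ge3A\}$.

Let $\varrho$ be bounded and holomorphic on $D_\pm$. For $\lambda\in\pm H_\alpha$ we define $\cI\varrho(\lambda)$ by the integral in~\eqref{e:I} along the upward line $\Gamma=2\lambda+i\rme^{i\alpha}\bbR\subset\pm H_\alpha$. Here $L$ is computed from a holomorphic logarithm on $D_\pm$. For given $\lambda$ the admissible $\alpha$ form an interval, and the integrand has Gaussian decay in all corresponding directions. By Cauchy's theorem the value does not depend on $\alpha$. Hence $\cI\varrho$ is holomorphic on $D_\pm$.

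The theorem follows from three lemmas.

\begin{lemma}\label{l:pm}
If $A$ is large enough, there are holomorphic functions $\rho_\pm$ on $D_\pm$ such that $\rho_\pm^2=\cI\rho_\pm$, $|\rho_\pm-1|\le1/10$, and $\rho_\pm(\lambda)\to1$ as $\lambda\to\infty$.
\end{lemma}

\begin{lemma}\label{l:eq}
We have $\rho=\rho_+$ on $D_+$.
\end{lemma}

\begin{lemma}\label{l:stokes}
For $y\ge3A$ we have $|\rho_+(iy)-\rho_-(iy)|\le C\rme^{-y^2/2}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:3}]
On $\{\pi/2\le\arg\lambda\le\pi,\ |\lambda|\ge3A\}$ consider
\[
g(\lambda):=\sqrt2\,\rme^{-\lambda^2/4-\kappa\lambda/2}\big(\rho(\lambda)-\rho_-(\lambda)\big)=q\big(u(\lambda)\big)-\sqrt2\,\rme^{-\lambda^2/4-\kappa\lambda/2}\rho_-(\lambda).
\]
By~\eqref{e:q}, $g=O(\rme^{C|\lambda|^2})$. By Lemmas~\ref{l:eq} and~\ref{l:stokes}, $|g(iy)|\le C\rme^{-y^2/4}$. On the ray $\arg\lambda=\pi$ we have $\Im u(\lambda)=\kappa\pi$ and $\Re u(\lambda)\to-\infty$, so $g\to1$ there by~\eqref{e:q}. Lemma~\ref{l:carl} now gives $g\equiv0$, which contradicts $g\to1$.
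\end{proof}

\subsection{Proofs of the lemmas}
\begin{proof}[Proof of Lemma~\ref{l:pm}]
On $i\rme^{i\alpha}\bbR$ the complex measure $(2i\sqrt\pi)^{-1}\rme^{w^2/4}\rmd w$ has total mass $1$ and total variation $(\cos2\alpha)^{-1/2}\le2^{1/4}<1.2$. So by~\eqref{e:J2}, for $A$ large, $\cI$ has norm at most $1.2$ for the supremum norm and $|\cI1-1|\le0.01$.

Consider the complete metric space of holomorphic $\varrho$ on $D_\pm$ with $|\varrho-1|\le0.1$ and $\varrho\to1$ at infinity. For such $\varrho$ we have $|\cI\varrho-1|\le0.13$, and $\cI\varrho\to1$ at infinity by~\eqref{e:J2}. The square root is $0.54$-Lipschitz on $\{|z-1|\le0.13\}$. Thus $\varrho\mapsto\sqrt{\cI\varrho}$ is a contraction of this space into itself. We let $\rho_\pm$ be its fixed point.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:eq}]
We first show that $\rho(\lambda)\to1$ as $\lambda\to\infty$ in the sector $\Sigma:=\{|\arg\lambda|\le\delta/2\}$. Laplace inversion gives, for $\Re\lambda>0$ and all complex $u$,
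\[
p(u)=\sqrt{2/\pi}\int_\bbR K(\lambda+iy)\,\rme^{(\lambda+iy)^2/2-(\lambda+iy)u}\,\rmd y .
\]
Since $\lambda^2/2-\lambda u(\lambda)+\Lambda(\lambda)=-\lambda^2/2-\kappa\lambda$, the choice $u=u(\lambda)$ yields
\[
\rho(\lambda)^2=\rmE\big[K(\lambda+i\cN)\,\rme^{-\Lambda(\lambda)-i\cN\Lambda'(\lambda)}\big].
\]
Let $\lambda\in\Sigma$ be large. If $|\cN|\le\delta|\lambda|/4$, the integrand is $\exp\big(O(\cN^2/|\lambda|)+o(1)\big)$ by~\eqref{e:Ksec}. In all cases its modulus is at most $\exp(C|\lambda|\log|\lambda|+C|\cN|)$, because $|K(\lambda+i\cN)|\le K(\Re\lambda)$ and $\Im\Lambda'$ is bounded. Hence $\rho^2\to1$ in $\Sigma$. As $\rho$ is continuous and positive on the real axis, $\rho\to1$ in $\Sigma$.

Let $d:=\rho-\rho_+$. For $\Re\lambda>A$ we have $(\rho+\rho_+)d=\cI d$, with a vertical contour. For large real $x$ put $r:=\delta x/4$ and
\[
B_j:=\{2^jx+iy:\ |y|\le(2^j-1)r\},\qquad d_j:=\sup_{B_j}|d|,\qquad j\ge0 .
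\]
The sets $B_j$ lie in $\{|\arg\lambda|\le\delta/4\}$. So $(d_j)$ is bounded and $|\rho+\rho_+|\ge3/2$ on each $B_j$.

Fix $\lambda\in B_j$. If $|y|\le r$, then $2\lambda+iy\in B_{j+1}$. For every real $y$ we have $|d(2\lambda+iy)|\le C\rme^{y^2/16}$. Indeed, either $2\lambda+iy\in\Sigma$, or $|y|\ge c|\lambda|$ and~\eqref{e:rhogr} applies. Using~\eqref{e:J2} with $\epsilon=1/16$ we get, for $x$ large,
\[
d_j\le\tfrac34d_{j+1}+C\rme^{-r^2/8}\qquad\text{for all }j\ge0.
\]
Iterating, $|d(x)|=d_0\le C\rme^{-cx^2}$. In view of~\eqref{e:rhogr}, Lemma~\ref{l:carl} applies to $d(\cdot+A+1)$ in the first quadrant. So $d$ vanishes there, and hence on the connected set $D_+$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:stokes}]
Let $a:=3A$ and $d(y):=|\rho_+(iy)-\rho_-(iy)|$ for $y\ge a$. In $\cI\rho_\pm(iy)$ we deform the contour, within $D_\pm$, into three pieces: the half-line $\pm a+i(-\infty,0]$, the quarter circle from $\pm a$ to $ia$, and the half-line $i[a,\infty)$. The Gaussian decay of the integrand justifies this.

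By~\eqref{e:J1}, the first two pieces contribute at most $\rme^{-y^2+Cy\log y}$. On the third piece, $z=is$ and $L=\log(s/2y)$ for both signs. Subtract the equations for $\rho_+$ and $\rho_-$ and use $|\rho_++\rho_-|\ge3/2$. For large $y$ this gives
\[
d(y)\le\int_a^\infty k(y,s)d(s)\,\rmd s+\rme^{-3y^2/4},\qquad k(y,s):=\tfrac23\gamma_2(s-2y)\,|J(iy,is)| .
\]
We have $\int\rme^{-s^2/2}\gamma_2(s-2y)\rmd s=3^{-1/2}\rme^{-2y^2/3}$. So by~\eqref{e:J2} with small $\epsilon$, there is $y_0$ such that for $y\ge y_0$ the last display holds, and
\[
\int_a^\infty k(y,s)\,\rmd s\le\tfrac34,\qquad\int_a^\infty k(y,s)\rme^{-s^2/2}\,\rmd s+\rme^{-3y^2/4}\le\rme^{-y^2/2}.
\]
Choose $M\ge1$ with $d(y)\le M\rme^{-y^2/2}$ on $[a,y_0]$. Then the finite number $\eta:=\sup_{y\ge a}\big(d(y)-M\rme^{-y^2/2}\big)^+$ satisfies $\eta\le\frac34\eta$. Hence $\eta=0$.
\end{proof}

\section{Random walk subject to a killing potential}\label{s:6}
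Let $(X_n)$ be real numbers with $X_{n+1}-X_n=O(1/n)$. In this section we study measurable functions $d_n,\varphi_n,e_n$ on $\bbR$, for $n\ge n_0=2^{j_0}\ge4$, related by
\begin{equation}\label{e:lin}
d_{n+1}(y)=\varphi_n(y)\,(\gamma*d_n)(y+X_{n+1}-X_n)+e_n(y).
\end{equation}
On the diffusive scale we use
\[
D_j(\eta):=2^jd_{2^j}(2^{j/2}\eta),\qquad\|D\|:=\sup_\eta\rme^{|\eta|}|D(\eta)|,\qquad\psi_k(\eta):=\mathrm{He}_k(\eta)\rme^{-\eta^2/2}\1_{\{\eta>0\}},
\]
where $\mathrm{He}_k(\eta):=\rme^{\eta^2/2}(-\partial_\eta)^k\rme^{-\eta^2/2}$. We assume:
\begin{description}
\item[A1] $|\varphi_n|\le1+C/n$, and $\|D_{j_0}\|<\infty$.
\item[A2] $|1-\varphi_n(y)|+n^{5/2}|e_n(y)|\le C\rme^{-y}$ for $y>0$.
\item[A3] $|\varphi_n(y)|+n^{5/2}|e_n(y)|\le C\rme^{-cy^2}$ for $y\le0$.
\item[A4] $\varphi_n$ and $n^{5/2}e_n$ converge pointwise.
\end{description}

\begin{proposition}\label{p:lin}
Under \textup{(A1)--(A4)} the following hold.
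\begin{enumerate}
\item There is $c_1\in\bbR$ with $\|D_j-c_1\psi_1\|\to0$.
\item If $c_1=0$, there is $c_3\in\bbR$ with $\|2^jD_j-c_3\psi_3\|\to0$.
\item If $c_1=c_3=0$, then $n^{5/2}d_n$ converges pointwise, and $n^{5/2}|d_n(y)|\le C(1+y^+)\rme^{-c(y^-)^2}$ for all large $n$.
\end{enumerate}
\end{proposition}

Let $P_{m,n}$ be the operator taking $d_m$ to $d_n$ when all $e_k$ vanish. For $m<n$ we write $P_{m,n}d(y)=\int P_{m,n}(x,y)d(x)\rmd x$. Then
\begin{equation}\label{e:duh}
d_n=P_{m,n}d_m+\sum_{i=0}^{n-m-1}P_{n-i,n}e_{n-i-1}.
\end{equation}
Let $\gamma^{\rm D}_t(x,y):=(\gamma_t(y-x)-\gamma_t(y+x))\1_{\{x,y>0\}}$ be the Dirichlet heat kernel.

\begin{lemma}\label{l:ker}
For $n_0\vee(n/4)\le m<n$ and $N\ge n_0$,
\begin{align}
|P_{m,n}(x,y)|&\le C\,\frac{(1+|x|)(1+|y|)}{n-m}\,\gamma_{2(n-m)}(y-x),\label{e:k1}\\
|P_{N,2N}(x,y)-\gamma_N^{\rm D}(x,y)|&\le CN^{-1/4}\gamma_{2N}(y-x).\label{e:k2}
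\end{align}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p:lin}]
Let $N=2^j$. For $i\ge1$ we have $(1+|z|)\rme^{|z|/\sqrt i}\gamma_{2i}(z)\le C$. So~\eqref{e:k1} and (A2)--(A3) give
\[
\sup_y\rme^{|y|/\sqrt{2N}}\,|P_{2N-i,2N}e_{2N-i-1}(y)|\le CN^{-5/2}(1+i)^{-1},\qquad0\le i<N .
\]
Define $\cQ D(\eta):=2\int\gamma_1^{\rm D}(\xi,\sqrt2\eta)D(\xi)\rmd\xi$. By~\eqref{e:duh} and~\eqref{e:k2},
\begin{equation}\label{e:Dj}
D_{j+1}=\cQ D_j+r_j,\qquad\|r_j\|\le C2^{-j/4}\|D_j\|+Cj2^{-3j/2}.
\end{equation}

For $i\ge1$, $\tau:=2^{-i/2}$ and $\eta>0$, the semigroup property gives
\[
\cQ^iD(\eta)=\tau^{-1}\int_0^\infty\big[\gamma_{1-\tau^2}(\eta-\tau\xi)-\gamma_{1-\tau^2}(\eta+\tau\xi)\big]D(\xi)\,\rmd\xi .
\]
The bracket is odd in $\tau$. By Mehler's formula, the $k$-th $\tau$-derivative of $\gamma_{1-\tau^2}(\eta-\tau\xi)$ at $\tau=0$ is $\mathrm{He}_k(\xi)\mathrm{He}_k(\eta)\gamma(\eta)$. For $|\tau|\le2^{-1/2}$, its fifth derivative is at most $C(1+|\xi|)^5\rme^{-|\eta|+|\xi|/\sqrt2}$ in modulus. By Taylor's formula there are bounded linear functionals $\ell_1,\ell_3$ such that
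\[
\big\|\cQ^iD-\ell_1(D)\psi_1-2^{-i}\ell_3(D)\psi_3\big\|\le C4^{-i}\|D\|,\qquad i\ge0 .
\]
Set $r_{j_0-1}:=D_{j_0}$. Iterating~\eqref{e:Dj}, with sums starting at $j_0-1$ and the error measured in norm,
\begin{equation}\label{e:modes}
D_j=\psi_1\sum_{i<j}\ell_1(r_i)+2^{-j}\psi_3\sum_{i<j}2^{i+1}\ell_3(r_i)+O\Big(\sum_{i<j}4^{i-j}\|r_i\|\Big).
\end{equation}
In particular $\|D_j\|\le C+C\sum_{j_0\le i<j}2^{-i/4}\|D_i\|$, so $\|D_j\|$ is bounded by Gronwall's inequality. Then $\|r_j\|=O(2^{-j/4})$, and~\eqref{e:modes} gives (1) with $c_1=\sum_i\ell_1(r_i)$.

Suppose that $c_1=0$. The first sum in~\eqref{e:modes} then equals $-\sum_{i\ge j}\ell_1(r_i)$. Hence, if $\|r_j\|=O(2^{-aj})$ for some $a\in(0,1)$, then $\|D_j\|=O(2^{-aj})$, and~\eqref{e:Dj} improves $a$ to $a+1/4$. Starting from $a=1/8$ we reach $\|r_j\|=O(2^{-9j/8})$. Now~\eqref{e:modes} gives (2).

Suppose finally that $c_1=c_3=0$, so that $\|D_j\|=o(2^{-j})$. Use~\eqref{e:duh} with $m=2^j\in[n/4,n/2]$. By~\eqref{e:k1},
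\begin{align*}
n^{5/2}|P_{m,n}d_m(y)|&\le Cn\|D_j\|(1+|y|)=o(1)\,(1+|y|),\\
n^{5/2}|P_{n-i,n}e_{n-i-1}(y)|&\le C(1+i)^{-3/2}(1+|y|).
\end{align*}
For fixed $i$, the functions $n^{5/2}P_{n-i,n}e_{n-i-1}$ converge pointwise, by (A4) and bounded convergence. So $n^{5/2}d_n(y)$ converges and is $O(1+|y|)$. Inserting this bound in~\eqref{e:lin} and using (A3) gives the Gaussian decay for $y\le0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:ker}]
Let $W$ be a Brownian bridge on $[m,n]$ from $x$ to $y$. Then
\[
P_{m,n}(x,y)=\gamma_{n-m}(y-x+X_n-X_m)\,\rmE\,\Pi,\qquad\Pi:=\prod_{k=m+1}^n\varphi_{k-1}(W_k+\epsilon_k),
\]
where $\epsilon_k$ is the linear interpolation of $X_m$ and $X_n$ at $k$, minus $X_k$. The numbers $\epsilon_k$ and $X_n-X_m$ are uniformly bounded. By (A1) and (A3),
\begin{equation}\label{e:Pi}
|\Pi|\le C\rme^{-Z^-},\qquad Z:=\min_{m<k\le n}W_k .
\end{equation}

We use the standard ballot estimate (see, e.g.,~\cite{Webb}): a Brownian bridge of integer length $k$ from $x\ge0$ to $y\ge0$ is non-negative at all integer times with probability at most $C(1+x)(1+y)/k$. Raising the endpoints of $W$ to $|x|$ and $|y|$ only increases $Z$. So for $i\ge1$,
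\[
\rmP(Z\ge-i)\le Ci^2\,\frac{(1+|x|)(1+|y|)}{n-m}.
\]
Summing against $\rme^{-i}$ proves~\eqref{e:k1}.

Now let $m=N$ and $n=2N$. Let $Z_*$ be the minimum of $W$ over the whole interval, so that $\gamma_N^{\rm D}(x,y)=\gamma_N(y-x)\rmP(Z_*>0)$. Since $\gamma_N(z+O(1))=\gamma_N(z)+O(N^{-1/2})\gamma_{2N}(z)$, it suffices to show
\[
|\rmE\,\Pi-\rmP(Z_*>0)|\le CN^{-1/4}\big(1+|y-x|/\sqrt N\big).
\]
By~\eqref{e:Pi} we may assume $|y-x|\le N^{3/4}$. Put $s:=N^{1/4}$. Outside an event of probability $CN\rme^{-cs^2}$, the bridge oscillates by at most $s$ on each interval $[k-1,k]$. In that case $\Pi=O(\rme^{-s})$ on $\{Z_*<-2s\}$, by~\eqref{e:Pi}. On $\{Z_*>s\}$ we have $\Pi=1+O(N\rme^{-s})$, by (A2).

Finally, $\rmP(Z_*\le z)=\rme^{-2(x-z)(y-z)/N}$ for $z\le x\wedge y$. So the density of $Z_*$ is at most $CN^{-1/2}(1+|y-x|/\sqrt N)$, and $\rmP(-2s\le Z_*\le s)$ obeys the required bound.
\end{proof}

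\section{The law of the minimum to order $1/n$}\label{s:7}
In this section we prove Theorem~\ref{t:5}. We take $n\ge4$ and set
\[
X_n:=\bar m_n-c_0n,\qquad a_n:=\rme^{c_0X_n},
\]
so that $n^{3/2}a_n\to1$ and $n(X_n-X_{n+1})\to\beta$. Recall $\phi$, $\tilde\phi$, $C_0$ and $y_*$ from Lemma~\ref{l:wave}.

\subsection{The solution ahead of the front}
\begin{lemma}\label{l:out}
For each $B\in\bbR$ there are bounded real functions $U_n=U_n^B$ with $U_{n+1}=\gamma*U_n$ and the following properties.
\begin{enumerate}
\item Let $\Delta_n(y):=U_n(X_n+y)-C_0a_ny$. Then $n^{5/2}\Delta_n(y)$ converges pointwise, and $n^{5/2}|\Delta_n(y)|\le C(1+|y|)^3$.
\item Let $\hat U_n^B(\eta):=nU_n^B(X_n+\eta\sqrt n)\1_{\{\eta>0\}}$. Then $\hat U_n^B\to C_0\psi_1$ and $n(\hat U_n^B-\hat U_n^0)\to C_0B\psi_3$ in the norm $\|\cdot\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
With real constants $k_2,k_3,k_4$ to be chosen independently of $B$, define
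\[
U_n(x):=\frac{C_0}{i\sqrt{2\pi}}\int_{i\bbR}r^{2\beta r}\big(r+k_2r^2+r^3(k_3\log r+B)+k_4r^4\log r\big)\,\rme^{nr^2/2-rx}\,\rmd r .
\]
This Fourier integral is real and bounded, and $U_{n+1}=\gamma*U_n$. Put $\epsilon:=n^{-1/2}$, so that $X_n=2\beta\log\epsilon+\alpha_1\epsilon-2\alpha_2\epsilon^2\log\epsilon$. Substitute $r=\epsilon s$. Writing $\langle g\rangle:=\rmE g(i\cN)$, we get
\begin{equation}\label{e:U}
U_n(X_n+y)=C_0\epsilon^2\big\langle Q(s)\rme^{-\epsilon sy}\big\rangle,
\end{equation}
where
\begin{multline*}
Q(s):=\big(s+k_2\epsilon s^2+\epsilon^2s^3(k_3\log(\epsilon s)+B)+k_4\epsilon^3s^4\log(\epsilon s)\big)\\
\times\exp\big(2\beta\epsilon s\log s-\alpha_1\epsilon^2s+2\alpha_2\epsilon^3s\log\epsilon\big).
\end{multline*}
On $i\bbR$ the exponent has non-positive real part. Taylor's formula gives there
\[
Q=s+\epsilon Q_1+\epsilon^2(Q_2+k_3s^3\log\epsilon)+\epsilon^3(Q_3+\tilde Q_3\log\epsilon)+o(\epsilon^3)(1+|s|)^C,
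\]
where $Q_3$ does not depend on $\epsilon$ and
\begin{gather*}
Q_1=s^2(k_2+2\beta\log s),\qquad\tilde Q_3=s^4(k_4+2\beta k_3\log s)+2\alpha_2s^2,\\
Q_2=s^3\big(B+(k_3+2\beta k_2)\log s+2\beta^2\log^2s\big)-\alpha_1s^2 .
\end{gather*}
We have $\langle s^a\rangle=\sqrt\pi\,2^{a/2}/\Gamma(\frac{1-a}2)$ for $a\ge0$. Differentiating in $a$, with $\gamma_{\rm E}$ Euler's constant,
\begin{gather*}
\langle s\rangle=\langle s^3\rangle=0,\qquad\langle s^2\rangle=-1,\qquad\langle s^4\rangle=3,\qquad\langle s^2\log s\rangle=-\tfrac12(2-\gamma_{\rm E}-\log2),\\
\langle s^3\log s\rangle=\sqrt{2\pi},\qquad\langle s^3\log^2s\rangle=\sqrt{2\pi}\,(1-\gamma_{\rm E}+\log2).
\end{gather*}
We choose $k_2,k_3,k_4$ in turn so that $\langle Q_1\rangle=\langle Q_2\rangle=\langle\tilde Q_3\rangle=0$. This gives
\[
k_2=-\beta(2-\gamma_{\rm E}-\log2),\qquad k_3=-\frac{\alpha_1}{\sqrt{2\pi}}+2\beta^2(1-2\log2)=\frac{3(5-6\log2)}{2c_0^2}.
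\]

With this choice $\epsilon^{-5}\Delta_n(0)\to C_0\langle Q_3\rangle$. Next,
\begin{align*}
U_n'(X_n)&=C_0\epsilon^3\big(1-2\beta\sqrt{2\pi}\,\epsilon-3k_3\epsilon^2\log\epsilon-\epsilon^2\langle sQ_2\rangle+o(\epsilon^2)\big),\\
C_0a_n&=C_0\epsilon^3\big(1+c_0\alpha_1\epsilon-2c_0\alpha_2\epsilon^2\log\epsilon+\tfrac12c_0^2\alpha_1^2\epsilon^2+o(\epsilon^2)\big).
\end{align*}
The constants in~\eqref{e:mbar} satisfy $c_0\alpha_1=-2\beta\sqrt{2\pi}$ and $2c_0\alpha_2=3k_3$. Hence $\epsilon^{-5}\Delta_n'(0)$ converges. Since $\langle s^3\rangle=0$, so does $\epsilon^{-5}\Delta_n''(0)=C_0\epsilon^{-1}\langle s^2Q\rangle$. Finally, $\epsilon^{-5}\Delta_n'''(y)=-C_0\langle s^3Q\rme^{-\epsilon sy}\rangle$ is uniformly bounded and converges for each $y$. Taylor's formula in $y$ now proves (1).

By~\eqref{e:U}, for $\eta>0$,
\[
\hat U_n^B(\eta)=\frac{C_0}{i\sqrt{2\pi}}\int_{i\bbR}Q(s)\rme^{s^2/2-s\eta}\,\rmd s .
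\]
On $0\le\Re s\le1$ we have $|Q(s)|\le C(1+|s|)^C$, uniformly in $n$. We may thus move the contour to $\Re s=1$, where $|\rme^{-s\eta}|=\rme^{-\eta}$. On this line $Q\to s$ and $\epsilon^{-2}(Q-Q|_{B=0})\to Bs^3$, both with polynomial domination. As $\langle s^k\rme^{-s\eta}\rangle=\psi_k(\eta)$ for $\eta>0$, this proves (2).
\end{proof}

\subsection{Proof of Theorem~\ref{t:5}}
\begin{proof}[Proof of Theorem~\ref{t:5}]
Fix $b,B\in\bbR$. Let $E_n:=\Delta_n(\cdot-X_n)$, and split it as $E_n=E_n^>+E_n^<$ with $E_n^>:=E_n\1_{(X_n,\infty)}$. Our approximate solution is
\[
V_n:=\phi_n+E_n^>,\qquad\phi_n:=S_{X_n}\phi .
\]
Let $d_n(y):=(S_{-b}v_n-V_n)(X_n+y)$. Since $S_{-b}v_{n+1}=\cT S_{-b}v_n$, the functions $d_n$ satisfy~\eqref{e:lin} with
\[
\varphi_n(y)=1-\tfrac14\rme^{-c_0x}\,\gamma*(S_{-b}v_n+V_n)(x),\qquad e_n(y)=(\cT V_n-V_{n+1})(x),
\]
where $x=X_{n+1}+y$ here and below. We verify (A1)--(A4). By Lemma~\ref{l:out}(1), $n^{5/2}(\gamma*E_n^>)(x)$ converges for each $y$, and
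\begin{equation}\label{e:E}
\begin{aligned}
n^{5/2}|(\gamma*E_n^>)(x)|&\le C(1+y^+)^3\rme^{-(y^-)^2/4},&&y\in\bbR,\\
n^{5/2}|(\gamma*E_n^<)(x)|&\le C\rme^{-y^2/4},&&y>0 .
\end{aligned}
\end{equation}

\emph{The potential.} The identity $1-\rme^{-c_0x}\cT v=(1-\frac12\rme^{-c_0x}\gamma*v)^2$, applied to $S_{-b}v_n$ and to $\phi_n$, gives
\[
\varphi_n(y)=\tfrac12F_{n+1}(-y-b-\bar m_{n+1})^{1/2}+\tfrac12p(X_n-x-y_*)^{1/2}-\tfrac14\rme^{-c_0x}(\gamma*E_n^>)(x).
\]
Here $\rme^{-c_0x}=\rme^{-c_0y}/a_{n+1}$. All requirements on $\varphi_n$ therefore follow from~\eqref{e:aid},~\eqref{e:ap2},~\eqref{e:BDZ} and~\eqref{e:E}, since $c_0>1$.

\emph{The source.} As $\cT\phi_n=\phi_n$,
\[
\cT V_n-V_{n+1}=(\phi_n-\phi_{n+1})+(\gamma*E_n^>-E_{n+1}^>)-\tfrac14\rme^{-c_0x}(\gamma*E_n^>)\,\big(2\gamma*\phi_n+\gamma*E_n^>\big).
\]
The first term equals $a_{n+1}\rme^{c_0y}\big(p(-y-y_*)-p(X_n-X_{n+1}-y-y_*)\big)$. After multiplication by $n^{5/2}$, each of the three terms converges for fixed $y$. For $y\le0$ each is $O(n^{-5/2}\rme^{-cy^2})$, by~\eqref{e:E} and the bound on $p'$ in Lemma~\ref{l:apriori}.

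For $y>0$ the third term is $O(n^{-5/2}(1+y)^6\rme^{-c_0y})$. Convolution with $\gamma$ takes $U_n$ to $U_{n+1}$ and preserves affine functions. So for $y>0$ the first two terms add up to
\[
S_{X_n}\tilde\phi-S_{X_{n+1}}\tilde\phi-\gamma*E_n^< ,
\]
which is $O(n^{-5/2}\rme^{-y})$ by Lemma~\ref{l:wave} and~\eqref{e:E}.

\emph{The diffusive scale.} We have
\[
V_n(X_n+y)=U_n(X_n+y)\1_{\{y>0\}}+a_n\big(\phi(y)-C_0y^+\big),\qquad|\phi(y)-C_0y^+|\le C\rme^{-|y|}.
\]
So by Lemma~\ref{l:out}(2), $nV_n(X_n+\sqrt n\,\cdot)\to C_0\psi_1$ in norm. For fixed $n$ we have $v_n(x)\le\rme^{c_0x}$, and $v_n$ has Gaussian decay at $+\infty$. Hence $\|D_{j_0}\|<\infty$ for large $j_0$, and Proposition~\ref{p:lin} applies for all $b$ and $B$.

\emph{Choice of $b$ and $B$.} Part (1) of the proposition with $b=B=0$ shows that along $N=2^j$,
\[
Nv_N(X_N+\sqrt N\,\cdot)\to C_1\psi_1
\]
uniformly, for some $C_1\in\bbR$. Evaluating at $\eta=1/2$ and using the lower bound in~\eqref{e:BDZ} gives $C_1>0$. For general $b$ and $B$ it follows that $c_1=\rme^{-c_0b}C_1-C_0$. We fix $b$ so that $c_1=0$. By Lemma~\ref{l:out}(2), the constant in part (2) then satisfies $c_3(B)=c_3(0)-C_0B$. We fix $B$ so that $c_3=0$.

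Unwinding the definitions,
\[
p(-y-y_*)-F_n(-y-b-\bar m_n)=a_n^{-1}\rme^{-c_0y}\big(\Delta_n(y)\1_{\{y>0\}}+d_n(y)\big).
\]
By Lemma~\ref{l:out}(1) and Proposition~\ref{p:lin}(3), $n$ times the right side converges pointwise and is $O(\rme^{-c(y^-)^2})$ for large $n$. In particular~\eqref{e:aid} gives $p(\cdot-y_*)=p(\cdot-b)$, so $b=y_*$. This proves the theorem for large $n$. The finitely many remaining $n$ are covered by~\eqref{e:ap2}.
\end{proof}

\section{Expansion of the right tail and the hard wall probability}\label{s:8}
We first transfer Theorem~\ref{t:5} to the free energy.

\begin{proposition}\label{p:f0}
There is a continuous $1$-periodic function $\theta_1$ such that, as $\nu\to\infty$ through the reals,
\[
-2^\nu f(2^{-\nu})=\bar m_\nu+\theta(-\nu)+\frac{\theta_1(-\nu)}\nu+o\Big(\frac1\nu\Big).
\]
\end{proposition}
\begin{proof}
Let $\lambda$ range over a compact subset of $[\lambda_0,\infty)$. All estimates below are uniform on this set. Let $\pi_\infty:=\lim_n\pi_n$, and for $n\le\infty$ put
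\[
M_{n,\lambda}(z):=\frac{\cK\pi_n(\lambda+z)}{K(\lambda)}\,\rme^{-z(\log K)'(\lambda)} .
\]
By Theorem~\ref{t:5} and dominated convergence, $\|M_{\infty,\lambda}\|_*\le C$ and $\|M_{n,\lambda}-M_{\infty,\lambda}\|_*\to0$.

We have $\rme^{\bar m_nz}K_n(z)=K(z)+n^{-1}\cK\pi_n(z)$. By Proposition~\ref{p:fe}, $2^{-j}\log K_{n+j}(2^j\lambda)$ tends to $f_n(\lambda)-2^{-n-1}\lambda^2$ as $j\to\infty$. So~\eqref{e:R},~\eqref{e:room} and Lemma~\ref{l:an} give, for large $n$,
\[
f_n(\lambda)-2^{-n-1}\lambda^2+\bar m_n\lambda=\log K(\lambda)+g\big[N_\lambda+n^{-1}M_{n,\lambda}\big](0).
\]
On the ball $\|M\|_*\le\frac14\rme^{-R^2/2}$, the map $M\mapsto g[N_\lambda+M](0)$ is bounded by $1$ and holomorphic along complex lines. By Cauchy's estimates it is Lipschitz on the ball of half that radius. We may thus replace $M_{n,\lambda}$ by $M_{\infty,\lambda}$ at a cost of $o(1/n)$, and then expand in $1/n$ with error $O(n^{-2})$. With Proposition~\ref{p:theta} this yields
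\[
f_n(\lambda)=-\bar m_n\lambda+\Lambda(\lambda)+n^{-1}\Lambda_1(\lambda)+o(1/n)
\]
for some function $\Lambda_1$. It is continuous, being a locally uniform limit of continuous functions.

Put $\nu:=n-\log_2\lambda$. Then $f_n(\lambda)=\lambda2^\nu f(2^{-\nu})$ and $\bar m_n=\bar m_\nu+(c_0-\beta/n)\log_2\lambda+o(1/n)$. Hence
\[
\nu\big(-2^\nu f(2^{-\nu})-\bar m_\nu-\theta(-\nu)\big)\underset{n\to\infty}\longrightarrow\theta_1(\log_2\lambda):=-\frac{\Lambda_1(\lambda)}\lambda-\beta\log_2\lambda .
\]
The left side is unchanged under $(n,\lambda)\mapsto(n+1,2\lambda)$, so $\theta_1$ is $1$-periodic. Every large $\nu$ arises from some $\lambda\in[\lambda_0,2\lambda_0]$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:2}]
Let $w(\lambda):=\bar m_{n-\log_2\lambda}-m_n+\theta(\log_2\lambda)$ and $w:=w(u)=\bar u-u$. Then
\begin{equation}\label{e:w}
w=\theta(l)-c_0l+O(l/\nu+\nu^{-1/2}),\qquad uw'(u)=\chi(l)+O(1/\nu),
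\end{equation}
and $w''=O(u^{-2})$ on $[u/2,2u]$. As $u\le2^n$, by~\eqref{e:lam} we may restrict the maximum in~\eqref{e:t1} to $\lambda=u+z$ with $|z|\le C'l$, for any sufficiently large constant $C'$.

In this range $2^{-n}\lambda^2=o(u/\nu)$. By Proposition~\ref{p:f0}, the function being maximized equals
\begin{multline*}
\lambda\big(u+w(\lambda)\big)-\frac{\lambda^2}2+\theta_1(l)\frac u\nu+o\Big(\frac u\nu\Big)\\
=\frac{u^2}2+uw+z\big(w+\chi(l)\big)-\frac{z^2}2+\theta_1(l)\frac u\nu+o\Big(1+\frac u\nu\Big),
\end{multline*}
where the Taylor errors $O(l/\nu+l^2/u)$ were absorbed in the last term. The quadratic in $z$ is maximal at $z=w+\chi(l)=O(l)$. So the maximum in~\eqref{e:t1} is
\[
\tfrac12(u+w)^2+\chi(l)w+\tfrac12\chi(l)^2+\theta_1(l)u/\nu+o(1+u/\nu).
\]
Together with~\eqref{e:w} and $A_n\to2$, this gives~\eqref{e:t2}.

For the derivative, take $\lambda=(1+x)u$ with $|x|\le1/2$. By Proposition~\ref{p:f0}, uniformly in $x$,
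\[
\frac{-f_n(\lambda)-\lambda(m_n+w)}u=(1+x)\Big(\theta\big(l+\log_2(1+x)\big)-\theta(l)-c_0\log_2(1+x)\Big)+o(1).
\]
The left side is concave in $x$. The main term on the right has a uniformly bounded second derivative, and its derivative at $0$ is $\chi(l)$. Hence the one-sided derivatives of $-f_n$ at $\lambda_n(u)=(1+o(1))u$ equal $m_n+w+\chi(l)+o(1)$. Maximality then gives $\sigma_n^2\lambda_n(u)=u+w+\chi(l)+o(1)$. Since $2^{-n}u\to0$, the claim follows from the second part of Theorem~\ref{t:1}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:4}]
For $u=m_n$ we have $\bar u=\bar m_{n-l}+\theta(l)$ and $u/\nu\to c_0$, which gives the first formula. The second follows from $\bar m_{n-l}=m_n-c_0l+\alpha_1n^{-1/2}+O(n^{-1}\log n)$. The sequence $\log_2m_n$ tends to infinity with increments tending to zero. So every value of $\theta$ is a limit point of $\theta(\log_2m_n)$, and by Theorem~\ref{t:3} this sequence does not converge.
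\end{proof}

\end{document}
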